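\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\UB}{\overline{B}}
\newcommand{\LB}{\underline{B}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}: }

\begin{document}
\title{Sharp Welfare Bounds in Discrete Choice Models with Social Interactions and Unrestricted Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under social interactions, demand does not point-identify the welfare effect of a subsidy. Bhattacharya, Dupas and Kanaya (2024) bound the distribution of compensating variation in binary choice when utilities are linear with common coefficients. We keep their sign restrictions on spillovers and characterize the whole identified set, up to closure, for general utility functions and arbitrary heterogeneity. A distribution belongs to it exactly when demand splits into monotone pieces that obey explicit linear inequalities. For probit, logit and all other unimodal index demands, we obtain the sharp bounds in closed form. When spillovers can hurt non-buyers, these agree with the linear-utility bounds on a central interval and are wider outside it, and the identified interval for mean welfare does not shrink to a point as spillovers vanish. We also treat endogenous income and several products, and show that bounds on income effects restore narrow welfare bounds.
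\end{abstract}

\section{INTRODUCTION}

A subsidy for a product whose appeal depends on how many neighbors own it affects the whole community. Recipients pay less, other buyers gain from higher take-up, and non-buyers may gain or lose. Weighing the subsidy against its cost requires a money measure of these effects, usually the compensating variation (CV). This paper determines what demand reveals about the distribution of the CV when the researcher knows the signs of the spillovers but not the form of preferences.

\head{Literature Review and Contributions}Without interactions, the CV in discrete choice was studied by Small and Rosen (1981) and Dagsvik and Karlstr\"om (2005). Bhattacharya (2015, 2018) showed that demand identifies its distribution under arbitrary heterogeneity. Cap\'eau, De Sadeleer and Maes (2023) extend the analysis to welfare levels, and Kitamura and Stoye (2019) and Kamat and Norris (2020) derive bounds under limited price variation.

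The closest work is Bhattacharya, Dupas and Kanaya (2024), henceforth BDK, who add interactions of the Brock and Durlauf (2001) type. Their utilities are linear, with additive taste shocks. Take-up enters with a coefficient $\alpha_1$ for buyers and $\alpha_0$ for non-buyers, and choices reveal only $\alpha_1-\alpha_0$. Their Theorem 1 gives the CV distribution for each $\alpha_1\ge0\ge\alpha_0$, and bounds follow by varying $\alpha_1$. Their Theorem 2 treats $\alpha_1\ge\alpha_0\ge0$. More recently, Volpe (2026) lets interaction coefficients differ across types, and Bhattacharya and Makiranta (2026) study welfare under congestion. Both use additive shocks. We know of no counterpart, under interactions, to the results for arbitrary heterogeneity.

We supply one. Theorem~\ref{th:set} characterizes the set of CV distributions compatible with demand, under either sign pattern, and Theorem~\ref{th:point} derives from it the sharp bounds on the distribution function. Theorems~\ref{th:N} and~\ref{th:P} solve for these bounds when demand has the index form used by BDK but individual utilities need not be linear. One might hope that the identified set consists of all distribution functions between the two bounds. For index demand this is true when spillovers benefit everyone (Theorem~\ref{th:P}). When spillovers can hurt non-buyers, it is true if income is endogenous (Theorem~\ref{th:own}), but false with exogenous income, even for the probit (Proposition~\ref{pr:band}).

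The proofs borrow three ideas. Rationalizing monotone demand through its level sets is due to Bhattacharya (2021). The inequalities behind the closed forms are of the type introduced by Makarov (1981). Kim (2014) and C\^ot\'e and Wang (2026) refine such bounds for ordered outcomes, and Firpo and Ridder (2019) stress that they need not be attained jointly. Finally, several of our extremal populations are built from the layered multishift coupling of Wilson (2000).

\head{Numerical Illustration}Take probit demand without income effects, with money measured in standard deviations of the reservation price. Consider unsubsidized households, half of whom buy initially, and let the rise in take-up shift the probit index by $0.1$. Linear utility places their mean CV in $[-0.052,\,0.048]$. Under the same sign restrictions alone, the sharp interval is $[-0.451,\,0.399]$. As the shift tends to zero, the first interval collapses, while the second tends to $[-0.399,\,0.399]$.

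\head{Plan of the Paper}Section~\ref{sec:setup} gives the model, and Section~\ref{sec:welfare} the general results. Section~\ref{sec:index} treats index demand. Section~\ref{sec:ext} covers endogenous income, several products and bounded income effects. Section~\ref{sec:conc} concludes. All proofs are in the Appendix.

\section{SET-UP}\label{sec:setup}

A household has an unobserved type $\eta$ of arbitrary dimension. It obtains $U_1(x_1,\pi,\eta)$ from buying and $U_0(x_0,\pi,\eta)$ from not buying. Here $x_j\in\R$ is the money left under option $j$, and $\pi\in[0,1]$ is expected take-up in the community. At income $y$ and price $p$ we have $x_0=y$ and $x_1=y-p$. The household buys if $U_1\ge U_0$. All functions are measurable in $\eta$, which we suppress.

\begin{assumption}\label{as:1}
For every type and every $\pi$, the functions $U_0(\cdot,\pi)$ and $U_1(\cdot,\pi)$ are increasing bijections of $\R$.
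\end{assumption}

Define the \emph{reservation function} $W$ by $U_0(W(x,\pi),\pi)=U_1(x,\pi)$, and let $G(\cdot,\pi)$ be the inverse of $W(\cdot,\pi)$. The household buys if and only if $W(x_1,\pi)\ge x_0$, or equivalently $x_1\ge G(x_0,\pi)$. We impose one of two sign restrictions on all types.
\begin{description}
\item[(N)] $U_1$ is nondecreasing and $U_0$ is nonincreasing in $\pi$.
\item[(P)] $U_0$ and $W$ are nondecreasing in $\pi$.
\end{description}
In either case $W$ is nondecreasing in $\pi$. For the utilities of BDK, $U_j=\delta_j+\beta_jx_j+\alpha_j\pi+\eta^j$, restriction (N) says $\alpha_1\ge0\ge\alpha_0$ and (P) says $\alpha_1\ge\alpha_0\ge0$.

\head{Demand}For $z=(x_0,x_1,\pi)$, let $Q(z)=\Pr(W(x_1,\pi)\ge x_0)$, and write $q(p,y,\pi)=Q(y,y-p,\pi)$. Like BDK, we treat this structural choice probability as known. Order the points by
\[
z\preceq z'\quad\text{if}\quad x_0\ge x_0',\ \ x_1\le x_1',\ \ \pi\le\pi'.
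\]
A household that buys at $z$ buys at every $z'\succeq z$. By Assumption~\ref{as:1}, $Q$ tends to $0$ and $1$ at the two ends of each line in the $x_0$ or $x_1$ direction. The next condition is needed only for sharpness.

\begin{assumption}\label{as:2}
$Q$ is continuously differentiable, with $\partial_{x_0}Q<0$, $\partial_{x_1}Q>0$ and $\partial_\pi Q>0$.
\end{assumption}

\head{Policy Intervention}Fix an income $y$. A policy moves the price paid at this income from $p_0$ to $p_1\le p_0$, and moves equilibrium take-up from $\pi_0$ to $\pi_1>\pi_0$. Ineligible households are the case $p_1=p_0$. The equilibrium conditions involve preferences only through $Q$, so our results apply to any such pair of equilibria, and no contraction condition is imposed. Put
\[
d=p_0-p_1,\qquad \bar b=y-p_0,\qquad b_a=y+a-p_1 .
\]
The CV is the unique $S$ with
\[
\max\{U_1(b_S,\pi_1),\,U_0(y+S,\pi_1)\}=\max\{U_1(\bar b,\pi_0),\,U_0(y,\pi_0)\}.
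\]
Negative values are gains. A population is \emph{compatible} if it satisfies Assumption~\ref{as:1} and the chosen sign restriction, and generates $Q$. Let $\mathcal I_N$ and $\mathcal I_P$ be the weak closures of the sets of laws of $S$ in compatible populations. We call them the identified sets. Sharp bounds are infima and suprema, and need not be attained.

\section{WELFARE ANALYSIS}\label{sec:welfare}

\subsection{A Single Household}

Two pairs of utilities with the same reservation function are of special interest. Let $S^C$ be the CV when $(U_0,U_1)=(x_0,W(x_1,\pi))$, so that take-up matters only to buyers. Let $S^H$ be the CV when $(U_0,U_1)=(G(x_0,\pi),x_1)$, so that it only harms non-buyers.

\begin{lemma}\label{le:one}
Under (N), $S^C\le S\le S^H$. Under (P), $S\le S^C$. For a given $W$, each value in the stated range is the CV of some utilities that have reservation function $W$ and satisfy Assumption~\ref{as:1} and the sign restriction. Moreover, $S^C\le0$, $S^H\ge-d$, and
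\begin{align}
S^C\le a&\iff W(b_a,\pi_1)\ge\max\{y,\,W(\bar b,\pi_0)\}&&(a<0),\label{eq:C}\\
S^H>a&\iff G(y,\pi_0)>\max\{b_a,\,G(y+a,\pi_1)\}&&(a\ge-d).\label{eq:H}
\end{align}
\end{lemma}

This is the source of non-identification that BDK found. General heterogeneity adds a second one. The events in (\ref{eq:C}) and (\ref{eq:H}) compare one household's reservation values in two situations, whereas demand gives only the marginal distribution of each.

\subsection{The Identified Set}

Call $f$ a \emph{sub-demand} if $f$ and $Q-f$ are both nonnegative and $\preceq$-nondecreasing. Its \emph{mass} is $\|f\|=\sup f$. For any group of types, the probability of belonging to the group and buying at $z$ is a sub-demand, whose mass is the size of the group. For real $a$, consider the following conditions on $f$.
\begin{description}
\item[$\mathrm C_a$:] If $a<0$, then $f(y,b_a,\pi_1)=\|f\|$, and $f(t,\bar b,\pi_0)\le f(t,b_a,\pi_1)$ for all $t\ge y$.
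\item[$\mathrm H_a$:] If $a\ge-d$, then $f(y,b_a,\pi_0)=0$, and $f(y,t,\pi_0)\le f(y+a,t,\pi_1)$ for all $t\ge b_a$.
\item[$\mathrm P_a$:] If $a<-d$, then $f(t,b_a,\pi_1)\le f(t,\bar b,\pi_0)$ for all $t\ge y$. If $-d\le a<0$, then $f(y,b_a,\pi_1)=0$. If $a\ge0$, then $f=0$.
\end{description}
They are the restrictions on a group's demand implied by $S^C\le a$, $S^H>a$ and $S^C>a$, respectively. All three are vacuous for $a=\pm\infty$. A \emph{grid} is a list $-\infty=a_0<a_1<\dots<a_N=\infty$, with cells $I_i=(a_{i-1},a_i]\cap\R$.

\begin{theorem}\label{th:set}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold. A probability law $\mu$ on $\R$ belongs to $\mathcal I_N$ if and only if, for every grid that avoids the atoms of $\mu$, there are sub-demands $f_1,\dots,f_N$ such that
\[
\sum_{i=1}^Nf_i=Q,\qquad \|f_i\|=\mu(I_i),\qquad f_i\text{ satisfies }\mathrm C_{a_i}\text{ and }\mathrm H_{a_{i-1}} .
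\]
It belongs to $\mathcal I_P$ if and only if the same holds with $\mathrm P_{a_{i-1}}$ in place of $\mathrm C_{a_i}$ and $\mathrm H_{a_{i-1}}$.
\end{theorem}

The theorem replaces an unknown distribution over utility functions by $N$ functions of three variables, subject to linear constraints. Imposing the constraints on finitely many points gives valid bounds from a linear program with $N$ unknowns per point.

\subsection{Sharp Bounds}

Let $\UB(a)$ and $\LB(a)$ be the supremum and infimum of $\Pr(S\le a)$ over compatible populations. They can be written in terms of $Q$ alone. Each inequality $f(z')\le f(z)$ indexed by $t$ in a condition $\mathrm X_a$, where $\mathrm X\in\{\mathrm C,\mathrm H,\mathrm P\}$, defines a \emph{link} from $z$ to $z'$. A \emph{route} is a finite sequence of steps. A step up from $z$ to $z'\succeq z$ costs $Q(z')-Q(z)$. A step down in the order, or along a link, is free. Let $D^{\mathrm X}_a(z,z')$ be the infimal cost of a route from $z$ to $z'$.

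\begin{theorem}\label{th:point}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold. Under (N), $\UB(a)=1$ for $a\ge0$, $\LB(a)=0$ for $a<-d$, and
\begin{align*}
\UB(a)&=\inf_z\big\{Q(z)+D^{\mathrm C}_a\big(z,(y,b_a,\pi_1)\big)\big\}\ \le\ q(p_1-a,y,\pi_1)&&(a<0),\\
\LB(a)&=\sup_z\big\{Q(z)-D^{\mathrm H}_a\big((y,b_a,\pi_0),z\big)\big\}\ \ge\ q(p_1-a,y,\pi_0)&&(a\ge-d).
\end{align*}
Both inequalities are equalities for $-d\le a<0$. Under (P), $\UB\equiv1$, and
\[
\LB(a)=\begin{cases}\sup_{z,z'}\{Q(z')-Q(z)-D^{\mathrm P}_a(z,z')\},&a<-d,\\ q(p_1-a,y,\pi_1),&-d\le a<0,\\ 1,&a\ge0.\end{cases}
\]
\end{theorem}

\head{Mean Welfare and Deadweight Loss}Suppose that (N) holds and that the reservation prices $y-G(y,\pi_0)$ and $y-G(y,\pi_1)$ have finite means. The two inequalities in Theorem~\ref{th:point} then make the compatible laws uniformly integrable. They also form a convex set, since populations can be mixed. Hence the closure of the set of compatible values of $E[S]$ is the interval
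\[
[\underline s,\overline s]=\Big\{\int s\,d\mu(s):\mu\in\mathcal I_N\Big\},
\]
which Theorem~\ref{th:set} determines. Subsidy spending $d\,q(p_1,y,\pi_1)$ is known, and adding it to this interval gives the sharp bounds on deadweight loss at income $y$.

\section{INDEX DEMAND}\label{sec:index}

Now let demand take the form estimated by BDK,
\begin{equation}\label{eq:index}
Q(z)=F(c_0+\beta_1x_1-\beta_0x_0+\alpha\pi),\qquad \beta_0,\beta_1,\alpha>0 .
\end{equation}
We assume that $F$ has a finite mean and a continuous positive density $F'$, which is nondecreasing up to a mode $r^*$ and nonincreasing after it. This restricts aggregate demand only. Define
\[
k=c_0+\beta_1\bar b-\beta_0y+\alpha\pi_0,\qquad \eps=\alpha(\pi_1-\pi_0),\qquad \ell_a=k+\beta_1(a+d),
\]
so that $q(p_1-a,y,\pi_0)=F(\ell_a)$ and $q(p_1-a,y,\pi_1)=F(\ell_a+\eps)$. For $m>0$, define the overlaps
\[
O_m(s)=\int_{-\infty}^s\min\{F'(r),F'(r-m)\}\,dr,\qquad \bar O_m(s)=\int_s^\infty\min\{F'(r),F'(r-m)\}\,dr .
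\]
Given $a$, we write $m=k-\ell_a-\eps$ and $n=\beta_0a-\eps$.

\subsection{Welfare under (N)}

With linear utility, BDK's bounds on the mean CV are
\[
s^C=-\int_{p_1}^{p_0+\eps/\beta_1}\!q(p,y,\pi_1)\,dp,\qquad
s^H=-\int_{p_1}^{p_0}\!q(p,y,\pi_0)\,dp+\int_{p_1-\eps/\beta_0}^{p_1}\![1-q(p,y,\pi_0)]\,dp .
\]

\begin{theorem}\label{th:N}
Let (N) and (\ref{eq:index}) hold.

(i) For $a<0$ and for $a\ge-d$, respectively, the sharp bounds are
\begin{align*}
\UB(a)&=\begin{cases}F(\ell_a+\eps),&m\le0,\\ \min\{F(\ell_a+\eps),\,O_m(k+\eps)\},&m>0,\end{cases}\\
\LB(a)&=\begin{cases}F(\ell_a),&n\le0,\\ \max\{F(\ell_a),\,1-\bar O_n(\ell_a-\eps)\},&n>0.\end{cases}
\end{align*}

(ii) The sharp bounds on $E[S]$ are
\[
\underline s=s^C-\frac1{\beta_1}\int_0^\infty O_m(k)\,dm-e^C,\qquad
\overline s=s^H+\int_{\eps/\beta_0}^\infty\bar O_{\beta_0a-\eps}(\ell_a)\,da+e^H,
\]
where $0\le e^C,e^H\le\eps/\beta_1$. If $k\le r^*$, then $e^C=0$ and $\underline s=-\int_{p_1}^\infty q(p,y,\pi_1)\,dp$. If $k+\beta_1d\ge r^*$ and $\beta_1\ge\beta_0$, then $e^H=0$ and
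\[
\overline s=-\int_{p_1}^{p_0}q(p,y,\pi_0)\,dp+\int_{-\infty}^{p_1}[1-q(p,y,\pi_0)]\,dp .
\]
\end{theorem}

On the interval $-d-\eps/\beta_1\le a<\eps/\beta_0$, these are the bounds in Theorem 1 of BDK, which therefore hold there without linear utility. Outside it, linear utility allows no probability mass, while the general model allows mass arbitrarily far out.

The first correction in part (ii) is positive and does not depend on $\eps$. For probit or logit demand with initial take-up of at most one half, we cannot rule out an average gain equal to the entire consumer surplus from the product, however weak the spillover. The reason is that a buyer whose utility is nearly flat in money over some range values a small utility gain at a large sum. Demand does not reveal such buyers, because others with steep utility can offset them. The illustration in the Introduction is the case $F=\Phi$, $\beta_0=\beta_1=1$, $k=d=0$, $\eps=0.1$.

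The bounds in part (i) do not always describe the identified set.

\begin{proposition}\label{pr:band}
Let $F=\Phi$, $\beta_0=\beta_1=1$, $d=0$, $k=-2$ and $\eps=0.1$. Then $\LB$ is a distribution function, but its law is not in $\mathcal I_N$.
\end{proposition}

\subsection{Welfare under (P)}

\begin{theorem}\label{th:P}
Let (P) and (\ref{eq:index}) hold. Then $\mathcal I_P$ consists of exactly those laws whose distribution function is everywhere at least
\[
\LB(a)=\begin{cases}0,&a\le-d-\eps/\beta_1,\\ F(\ell_a+\eps)-O_{|m|}(\ell_a+\eps),&-d-\eps/\beta_1<a<-d,\\ F(\ell_a+\eps),&-d\le a<0,\\ 1,&a\ge0.\end{cases}
\]
The sharp lower bound on the mean gain $-E[S]$ is
\[
\int_{p_1}^{p_0}q(p,y,\pi_1)\,dp+\frac1{\beta_1}\int_0^\eps[F(k+j)-O_j(k+j)]\,dj .
\]
\end{theorem}

The last term is at most $\eps^2F'(r^*)/(2\beta_1)$. Thus the mean gain guaranteed to ineligible households is of second order in the spillover. With linear utility it is of first order.

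\section{EXTENSIONS}\label{sec:ext}

\head{Endogenous Income}If prices are randomized but tastes may depend on income, households with income $y$ reveal only $q(\cdot,y,\cdot)$. In the next two results, compatibility means matching demand at this one income.

\begin{theorem}\label{th:own}
Let Assumption~\ref{as:1} and (N) hold. Suppose $q(p,y,\pi)$ is continuous in $p$, and $q(p,y,\pi_1)>q(p,y,\pi_0)$ for all $p$. The identified set consists of exactly those laws whose distribution function $B$ satisfies, for all $a$,
\[
1\{a\ge-d\}\,q(p_1-a,y,\pi_0)\ \le\ B(a)\ \le\ 1\{a<0\}\,q(p_1-a,y,\pi_1)+1\{a\ge0\}.
\]
\end{theorem}

\head{Several Products}Let there be $J$ products, whose price vector falls from $p^0$ to $p^1\le p^0$, and let $\pi$ be the share buying any of them. Every $U_j$ satisfies Assumption~\ref{as:1}. Each $U_j$ with $j\ge1$ is nondecreasing in $\pi$, and $U_0$ is nonincreasing. Let $q_j(p,y,\pi)$ be the choice probabilities, and suppose ties have probability zero. Below, $p^1-a$ and $\wedge$ are taken coordinatewise.

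\begin{proposition}\label{pr:multi}
For all $a$,
\[
\sum_{j\ge1:\ p^1_j-a\le p^0_j}q_j\big(p^0\wedge(p^1-a),y,\pi_0\big)\ \le\ \Pr(S\le a)\ \le\ 1-1\{a<0\}\,q_0(p^1-a,y,\pi_1).
\]
The upper bound is a pointwise limit of compatible distribution functions. So is the lower bound, if in some compatible population $U_1,\dots,U_J$ do not depend on $\pi$ and $U_0(y,\pi_1)<U_0(y,\pi_0)$.
\end{proposition}

The last condition holds, for example, for linear-index demand with one positive interaction coefficient common to all products.

\head{Bounded Income Effects}Return to one product and known $Q$. The slope of $W(\cdot,\pi)$ is a ratio of marginal utilities of money. It equals $\beta_1/\beta_0$ in the linear model, and $1$ when there are no income effects. Suppose that all difference quotients of $W(\cdot,\pi)$ lie in $[\underline\kappa,\overline\kappa]\subset(0,\infty)$, for every type and every $\pi$. Write $z\preceq_\kappa z'$ if $\pi\le\pi'$ and $x_0'-x_0\le\min\{\underline\kappa(x_1'-x_1),\overline\kappa(x_1'-x_1)\}$.

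\begin{proposition}\label{pr:kappa}
Under this further restriction, Theorem~\ref{th:set} holds with sub-demands defined by $\preceq_\kappa$, and continuity of $Q$ can replace Assumption~\ref{as:2}. Under (N), and with finite mean reservation prices,
\begin{align*}
E[S]&\ge-\int_{p_1}^{p_0}q(p,y,\pi_1)\,dp-\frac1{\underline\kappa}\int_y^\infty[Q(t,\bar b,\pi_1)-Q(t,\bar b,\pi_0)]\,dt,\\
E[S]&\le-\int_{p_1}^{p_0}q(p,y,\pi_0)\,dp+\max\{1,\overline\kappa\}\int_{-\infty}^{p_1}[q(p,y,\pi_1)-q(p,y,\pi_0)]\,dp .
\end{align*}
Both bounds are attained if $\underline\kappa=\overline\kappa=1$.
\end{proposition}

For index demand this interval has width $O(\eps)$. If $\beta_0=\beta_1$ and $\underline\kappa=\overline\kappa=1$, it is $[s^C,s^H]$. So, without income effects, BDK's bounds on the mean survive arbitrary heterogeneity in the spillovers.

\section{CONCLUSION}\label{sec:conc}

Sign restrictions on spillovers suffice for welfare analysis in binary choice, and we have described the resulting identified set. The center of the CV distribution is bounded just as in the linear model. The tails, and hence the mean, depend on restrictions on individual income effects. Applied work that reports narrow bounds on mean welfare should state such restrictions explicitly.

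Some questions remain open. We have no closed form for $e^C$ and $e^H$ in Theorem~\ref{th:N} outside the stated cases, although Theorem~\ref{th:set} determines them. Our results concern one income level, and averaging over exogenous incomes gives valid bounds that need not be sharp. We have not characterized the identified set for several products, nor addressed estimation.

\appendix
\section{Appendix}

\subsection{Proofs of the General Results}

\begin{proof}[Proof of Lemma~\ref{le:one}]
Let
\begin{align*}
M_0&=\max\{y,W(\bar b,\pi_0)\},& M_1(a)&=\max\{y+a,W(b_a,\pi_1)\},\\
\tilde M_0&=\max\{\bar b,G(y,\pi_0)\},& \tilde M_1(a)&=\max\{b_a,G(y+a,\pi_1)\}.
\end{align*}
Both $M_1$ and $\tilde M_1$ are increasing bijections, with $M_1(S^C)=M_0$ and $\tilde M_1(S^H)=\tilde M_0$. The equation for $S$ can be written in two ways:
\[
U_0(M_1(S),\pi_1)=U_0(M_0,\pi_0),\qquad U_1(\tilde M_1(S),\pi_1)=U_1(\tilde M_0,\pi_0).
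\]
Under (N), these give $M_1(S)\ge M_0$ and $\tilde M_1(S)\le\tilde M_0$. Under (P), the first gives $M_1(S)\le M_0$. This proves the stated ranges.

For the converse under (N), take $\theta\in[0,1]$ and
\[
U_0=(1-\theta)x_0+\theta G(x_0,\pi),\qquad U_1=(1-\theta)W(x_1,\pi)+\theta x_1 .
\]
These satisfy (N) and have reservation function $W$. Their CV is $s$ if $(1-\theta)[M_1(s)-M_0]+\theta[\tilde M_1(s)-\tilde M_0]=0$. For $s\in[S^C,S^H]$ the first bracket is nonnegative and the second is nonpositive, so such a $\theta$ exists. Under (P), take $U_0=x_0+\gamma\pi$ and $U_1=W(x_1,\pi)+\gamma\pi$, with $\gamma=[M_0-M_1(s)]/(\pi_1-\pi_0)\ge0$. Both choices are measurable.

We have $M_1(0)\ge M_0$, and $\tilde M_1(a)<\tilde M_0$ for $a<-d$. Hence $S^C\le0$ and $S^H\ge-d$. Finally, (\ref{eq:C}) follows from $y+a<M_0$ for $a<0$, and (\ref{eq:H}) from $b_a\ge\bar b$ for $a\ge-d$.
\end{proof}

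Solving the two equations explicitly gives
\begin{equation}\label{eq:explicit}
S^C=-\big(y-p_1-G(M_0,\pi_1)\big)^+,\qquad S^H=\min\{\tilde M_0-y+p_1,\ W(\tilde M_0,\pi_1)-y\}.
\end{equation}
The first formula uses $G(M_0,\pi_1)\le\bar b$ when $M_0>y$. By (\ref{eq:C}) and (\ref{eq:H}), the sub-demand of any group contained in $\{S^C\le a\}$, $\{S^H>a\}$ or $\{S^C>a\}$ satisfies $\mathrm C_a$, $\mathrm H_a$ or $\mathrm P_a$, respectively. For $\mathrm P_a$ with $a\ge-d$, use also $W(b_a,\pi_1)\ge W(\bar b,\pi_0)$.

Let $f$ be a sub-demand. Comparing $z$ and $z'$ with their meet and join in the order $\preceq$ gives
\begin{equation}\label{eq:sub}
|f(z)-f(z')|\le Q(z\vee z')-Q(z\wedge z'),\qquad 0\le f\le Q,\qquad 0\le\|f\|-f\le1-Q .
\end{equation}
So sub-demands are equicontinuous, and $f$ tends to $0$ and $\|f\|$ at the ends of each line in the $x_0$ or $x_1$ direction. For $\lambda\ge0$, both $\min\{f,\lambda\}$ and $(f-\lambda)^+$ are sub-demands. Call $f$ \emph{strict} if it is strictly monotone in $x_0$ and in $x_1$.

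\begin{lemma}\label{le:strict}
Let $\phi$ be a $C^1$ function with $\phi'>0$ that equals the identity outside a compact interval $K$. Let $R(z)=Q(x_0,\phi(x_1),\pi)$. Then $\psi(R)$ is a strict sub-demand for some strictly increasing $\psi$. The same holds for $R(z)=Q(\phi(x_0),x_1,\pi)$.
\end{lemma}

\begin{proof}
We treat the first case, since the second is symmetric. For each $\rho>0$, the set $\{z:x_1\in K,\ \rho\le R(z)\le1-\rho\}$ is compact. By Assumption~\ref{as:2}, the three ratios $\partial_jQ/\partial_jR$ are bounded away from zero on it. So there is a continuous $\psi':(0,1)\to(0,1]$ with $\psi'(R)|\partial_jR|\le|\partial_jQ|$ whenever $x_1\in K$. The inequality also holds elsewhere, where $R=Q$. Put $\psi(r)=\int_0^r\psi'$. Then $\psi(R)$ and $Q-\psi(R)$ are nondecreasing. They vanish as $x_0\to\infty$, so they are nonnegative.
\end{proof}

\begin{lemma}\label{le:real}
Fix a grid. Let $f_1,\dots,f_N$ and their sum be sub-demands. Suppose each $f_i$ satisfies $\mathrm C_{a_i}$ and $\mathrm H_{a_{i-1}}$ under (N), or $\mathrm P_{a_{i-1}}$ under (P). Then, for every $\delta\in(0,1)$, some compatible population has $\Pr(S\in I_i)\ge\|f_i\|-3\delta$ for all $i$.
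\end{lemma}

\begin{proof}
Choose $T$ so that, with probability at least $1-\delta$, the variables $W(\bar b,\pi_0)$, $G(y,\pi_0)$ and $W(b_{a_i},\pi_1)$, $0<i<N$, are all at most $T$. Their marginal laws are fixed by $Q$, so one $T$ serves all compatible populations.

\emph{Step 1.} For each $i$ there is a strict sub-demand $h_i$ that satisfies strictly, for $t\le T$, the $t$-indexed inequalities required of $f_i$. Under (N) there are three cases.
\begin{itemize}
\item If $a_i<-d$, then $\mathrm H_{a_{i-1}}$ is vacuous. On $[y,T]$ we have $Q(t,\bar b,\pi_0)<Q(t,\bar b,\pi_1)$. Apply Lemma~\ref{le:strict} in $x_1$, with $\phi(\bar b)=\bar b$ and $\phi(b_{a_i})$ close enough to $\bar b$.
\item If $a_{i-1}>0$, then $\mathrm C_{a_i}$ is vacuous. Apply the lemma in $x_0$, with $\phi(y)=y$ and $\phi(y+a_{i-1})$ close enough to $y$.
\item Otherwise $h_i=Q$ works, because $\partial_\pi Q>0$.
\end{itemize}
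Under (P), if $-\infty<a_{i-1}<-d$, apply the lemma in $x_1$, with $\phi(\bar b)=\bar b$ and $\phi(b_{a_{i-1}})$ sufficiently negative. Otherwise take $h_i=Q$.

\emph{Step 2.} Put $g_i=(1-\delta)f_i+\frac{\delta}{2N}h_i$ for $i\ge1$, and
\[
g_0=(1-\delta)\Big(Q-\sum_if_i\Big)+\frac\delta2Q+\frac\delta{2N}\sum_i(Q-h_i).
\]
These are strict sub-demands with sum $Q$, so their masses add to one. Let the types be the pairs $(i,\tau)$ with $0<\tau<\|g_i\|$, under Lebesgue measure. Define $W$ by $g_i(W(x,\pi),x,\pi)=\tau$. By strictness and (\ref{eq:sub}), $W$ is an increasing bijection in $x$, and it is nondecreasing in $\pi$. The type buys at $z$ if and only if $\tau\le g_i(z)$, so the population generates $Q$.

\emph{Step 3.} For $i\ge1$, keep the types with $\delta<\tau<(1-\delta)\|f_i\|$ for which the variables listed at the start are at most $T$. Their mass is at least $\|f_i\|-3\delta$. Consider such a type, first under (N).

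Let $a=a_i<0$. Since $g_i(y,b_a,\pi_1)>\tau$, we have $W(b_a,\pi_1)\ge y$. If $t=W(\bar b,\pi_0)\ge y$, then $\tau=g_i(t,\bar b,\pi_0)<g_i(t,b_a,\pi_1)$, so $W(b_a,\pi_1)>t$. By (\ref{eq:C}), $S^C\le a_i$. For $a_i\ge0$ this is automatic.

Let $a=a_{i-1}\ge-d$. Since $g_i(y,b_a,\pi_0)\le\delta<\tau$, we have $t=G(y,\pi_0)>b_a$. Then $\tau=g_i(y,t,\pi_0)<g_i(y+a,t,\pi_1)$, so $G(y+a,\pi_1)<t$. By (\ref{eq:H}), $S^H>a_{i-1}$. For $a_{i-1}<-d$ this is automatic. By Lemma~\ref{le:one}, we can give the type the CV $\min\{S^H,a_i\}\in I_i$.

Under (P), let $a=a_{i-1}$ be finite, and put $t=W(b_a,\pi_1)$. If $a<-d$, then either $t<y$, or $\tau=g_i(t,b_a,\pi_1)<g_i(t,\bar b,\pi_0)$ and so $t<W(\bar b,\pi_0)$. If $-d\le a<0$, then $g_i(y,b_a,\pi_1)\le\delta<\tau$ and so $t<y$. If $a\ge0$, no type is kept. Thus $S^C>a_{i-1}$, and we give the type the CV $\min\{S^C,a_i\}\in I_i$.

All remaining types receive the CV $S^C$.
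\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:set}]
In a compatible population, the groups $\{S\in I_i\}$ have sub-demands with the required properties, by Lemma~\ref{le:one}. Suppose compatible laws converge weakly to $\mu$, and the grid avoids the atoms of $\mu$. By (\ref{eq:sub}), these sub-demands converge pointwise along a subsequence, and their masses converge to the masses of the limits. All the conditions pass to the limit, and the limiting masses are $\mu(I_i)$.

Conversely, apply Lemma~\ref{le:real} to grids whose range grows to $\R$ and whose mesh tends to zero, with $N\delta\to0$. The resulting laws converge weakly to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:point}]
Apply Lemma~\ref{le:real} to the grid with the single finite point $a$, taking one of the two sub-demands to be zero. Under (N), it shows that $\UB(a)$ is the largest mass of a sub-demand satisfying $\mathrm C_a$, and $1-\LB(a)$ is the largest mass under $\mathrm H_a$. Under (P), $\UB(a)=1$, and $1-\LB(a)$ is the largest mass under $\mathrm P_a$.

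The formulas now follow from the usual duality between potentials and shortest paths. A sub-demand that obeys the link inequalities satisfies $f(z')\le f(z)+D^{\mathrm X}_a(z,z')$. Together with $f\le Q$ and $\|f\|\le f+1-Q$, this proves that the stated bounds are valid.

For attainment, let $f=\inf_z\{Q(z)+D^{\mathrm X}_a(z,\cdot)\}$ for $\mathrm X=\mathrm C,\mathrm P$, and let $f=D^{\mathrm H}_a((y,b_a,\pi_0),\cdot)$ for $\mathrm X=\mathrm H$. Appending a step down, a step up or a link to a route shows that $f$ is nondecreasing, that $Q-f$ is nondecreasing, and that the link inequalities hold. Also $0\le f\le Q$; in the case $\mathrm H$, step down to the meet of the two points and then up. By (\ref{eq:sub}), $\|f\|=\inf_z\{f(z)+1-Q(z)\}$, which settles $\mathrm H$ and $\mathrm P$. For $\mathrm C$, truncate $f$ at $f(y,b_a,\pi_1)$.

The empty route gives the two displayed inequalities. For $-d\le a<0$, the links in $\mathrm C_a$ and $\mathrm H_a$ are steps down. The largest masses under $\mathrm C_a$, $\mathrm H_a$ and $\mathrm P_a$ are then attained by $\min\{Q,Q(y,b_a,\pi_1)\}$, $(Q-Q(y,b_a,\pi_0))^+$ and $(Q-Q(y,b_a,\pi_1))^+$, respectively.
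\end{proof}

\subsection{Proofs for Index Demand}

Use the coordinates $u=\beta_1(x_1-\bar b)$, $v=\beta_0(x_0-y)$ and $w=\alpha(\pi-\pi_0)$. Then $Q=F(\ell)$, where $\ell=k+u+w-v$.

For $m>0$, choose $r_m\in[r^*,r^*+m]$ with $F'(r_m)=F'(r_m-m)$. By unimodality, $F'(r-m)\le F'(r)$ for $r\le r_m$, and the reverse holds for $r\ge r_m$. Put $\Lambda_m=F(r_m)-F(r_m-m)$. Then $O_m(s)=F(s-m)$ for $s\le r_m$, and $O_m(s)=F(s)-\Lambda_m$ for $s\ge r_m$. Moreover,
\begin{gather}
F(s)-\Lambda_m\le O_m(s)\le F(s-m),\qquad O_m(s)+\bar O_m(s)=1-\Lambda_m,\label{eq:O1}\\
O_m(s)=\min_{r\le s}\{F(r-m)+F(s)-F(r)\},\label{eq:O2}\\
\bar O_m(s)=\min_{r\ge s}\{F(r-m)-F(s-m)+1-F(r)\}.\label{eq:O3}
\end{gather}

\begin{lemma}\label{le:clamp}
Let $s$ equal $w-v$ or $u+w$, plus a constant. Then
$\Psi=\operatorname{median}\{F(\ell)-\Lambda_m,\ O_m(s),\ F(\ell)\}$
is a sub-demand.
\end{lemma}

\begin{proof}
Clearly $0\le\Psi\le Q$. Along each coordinate line, $\Psi$ is Lipschitz, and $s$ either is constant or moves at the same rate as $\ell$. So it suffices to show that $O_m'(s)\le F'(\ell)$ whenever $F(\ell)-\Lambda_m<O_m(s)<F(\ell)$.

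If $s\le r_m$, these inequalities give $s-m<\ell<r_m$. Hence $F'(\ell)\ge\min\{F'(s-m),F'(r_m)\}=O_m'(s)$. If $s\ge r_m$, they give $r_m-m<\ell<s$. Hence $F'(\ell)\ge\min\{F'(r_m-m),F'(s)\}=O_m'(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:N}(i)]
We compute the largest masses under $\mathrm C_a$ and $\mathrm H_a$. They are at most $F(\ell_a+\eps)$ and $1-F(\ell_a)$. If $m\le0$, the first is attained by $\min\{Q,F(\ell_a+\eps)\}$. If $n\le0$, the second is attained by $(Q-F(\ell_a))^+$.

\emph{Upper bound for $m>0$.} Under $\mathrm C_a$, for $t\ge y$,
\[
\|f\|\le f(y,\bar b,\pi_1)\le f(t,\bar b,\pi_0)+Q(y,\bar b,\pi_1)-Q(t,\bar b,\pi_0),
\]
and $f(t,\bar b,\pi_0)\le Q(t,b_a,\pi_1)$. Thus $\|f\|\le F(r-m)+F(k+\eps)-F(r)$ for all $r\le k$. This also holds for $k<r\le k+\eps$, where the right side is at least $F(k-m)=F(\ell_a+\eps)$. By (\ref{eq:O2}), $\|f\|\le\lambda:=\min\{F(\ell_a+\eps),O_m(k+\eps)\}$.

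For attainment, take $\Psi$ with $s=k+w-v$, and use (\ref{eq:O1}). At $(t,\bar b,\pi_0)$ we have $\Psi=O_m(k-v)$. At $(t,b_a,\pi_1)$ we have
\[
\Psi\ge\min\{F(k-v-m),\,O_m(k-v+\eps)\}\ge O_m(k-v),
\]
and the middle term equals $\lambda$ at $t=y$. So $\min\{\Psi,\lambda\}$ satisfies $\mathrm C_a$ and has mass $\lambda$.

\emph{Lower bound for $n>0$.} Under $\mathrm H_a$ we have $f(y+a,b_a,\pi_0)=0$. Hence, for $t\ge b_a$,
\begin{equation}\label{eq:chain}
\|f\|-1+Q(y,t,\pi_0)\le f(y,t,\pi_0)\le f(y+a,t,\pi_1)\le Q(y+a,t,\pi_1)-Q(y+a,b_a,\pi_0).
\end{equation}
With $r=k+\beta_1(t-\bar b)$, this gives $\|f\|\le F(r-n)-F(\ell_a-\eps-n)+1-F(r)$ for all $r\ge\ell_a$. This also holds for $\ell_a-\eps\le r<\ell_a$, where the right side is at least $1-F(\ell_a)$. By (\ref{eq:O3}), $\|f\|\le\min\{1-F(\ell_a),\bar O_n(\ell_a-\eps)\}$.

For attainment, take $\Psi$ with $n$ in place of $m$ and $s=k+u+w-\eps$. Its mass is $1-\Lambda_n$. At $(y+a,t,\pi_1)$ we have $\Psi=O_n(r)$. At $(y,t,\pi_0)$ we have
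\[
\Psi\le\max\{O_n(r-\eps),\,F(r)-\Lambda_n\}\le O_n(r).
\]
So $(\Psi-\Psi(y,b_a,\pi_0))^+$ satisfies $\mathrm H_a$. Its mass is at least $1-\Lambda_n-\max\{O_n(\ell_a-\eps),F(\ell_a)-\Lambda_n\}$, which is the required minimum.
\end{proof}

\head{The Layered Coupling}The next two proofs use Wilson's (2000) construction. Draw $(\xi,V)$ uniformly from the region $0<V<F'(\xi)$. Given $V$, the variable $\xi$ is uniform on the bounded interval $(\xi^-,\xi^+)=\{F'>V\}$. Let $\xi_\sigma$ be the point of $[\xi^-,\xi^+)$ congruent to $\xi+\sigma$ modulo $\xi^+-\xi^-$, and put $X_\sigma=\sigma-\xi_\sigma$. Then $\xi_\sigma$ has law $F$, and $X_\sigma$ is nondecreasing in $\sigma$. For each $\sigma$, almost surely, $X_\sigma=X_0=-\xi$ if and only if $V<F'(\xi+\sigma)$. Consider two purchase rules:
\[
\text{Rule 1: buy if }k+X_{u+w}\ge v;\qquad\text{Rule 2: buy if }k+u+X_{w-v}\ge0 .
\]
Both are $\preceq$-monotone and generate $Q$. Under either rule, every event therefore defines a sub-demand.

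\begin{proof}[Proof of Theorem~\ref{th:N}(ii)]
We construct events $A_a$, increasing in $a$, such that every subevent of $A_a$ satisfies $\mathrm C_a$ and every subevent of its complement satisfies $\mathrm H_a$. Theorem~\ref{th:set}, applied to the groups $A_{a_i}\setminus A_{a_{i-1}}$, then places the distribution function $\Pr(A_a)$ in $\mathcal I_N$. Recall that the $t$-indexed inequalities of both conditions are automatic for $-d\le a<0$.

Under Rule 1, let $A_a=\{k+X_{-m}\ge0,\ X_{-m}\ge X_0\}$ for $a<0$, and let $A_a$ be the whole space for $a\ge0$. The value of $u+w$ at $(b_a,\pi_1)$ is $-m$, so $\mathrm C_a$ holds on $A_a$. For $-d\le a<0$, households outside $A_a$ do not buy at $(y,b_a,\pi_1)$, so $\mathrm H_a$ holds there. For $a<0$, the probability $B^-(a)=\Pr(A_a)$ is $F(\ell_a+\eps)$ if $m\le0$, and is $\Pr(\xi\le k,\,V<F'(\xi-m))=O_m(k)$ if $m>0$.

Under Rule 2, let $A_a$ be empty for $a<-d$. For $a\ge-d$, let its complement be $\{\ell_a+X_0<0,\ X_{-n}\ge X_0\}$. The value of $w-v$ at $(y+a,\pi_1)$ is $-n$, so $\mathrm H_a$ holds on the complement. For $-d\le a<0$, households in $A_a$ buy at $(y,b_a,\pi_0)$, so $\mathrm C_a$ holds there. For $a\ge-d$, the probability $B^+(a)=\Pr(A_a)$ is $F(\ell_a)$ if $n\le0$, and is $1-\bar O_n(\ell_a)$ if $n>0$.

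The means of $B^-$ and $B^+$ are the expressions in the theorem without $e^C$ and $e^H$. Hence $e^C,e^H\ge0$. By part (i), $B^-=\UB$ except where $m>0$, and $B^+=\LB$ except where $n>0$. On those ranges, respectively,
\[
0\le\UB-B^-\le F(\ell_a+2\eps)-F(\ell_a+\eps),\qquad 0\le B^+-\LB\le F(\ell_a)-F(\ell_a-\eps).
\]
Each right side integrates over $a\in\R$ to $\eps/\beta_1$, so $e^C,e^H\le\eps/\beta_1$.

If $k\le r^*$, then $k\le r_m$, so $O_m(k)=F(\ell_a+\eps)$ and $B^-=\UB$. If $k+\beta_1d\ge r^*$ and $\beta_1\ge\beta_0$, then $\ell_a\ge r^*+n\ge r_n$ whenever $n>0$. So $\bar O_n(\ell_a)=1-F(\ell_a)$ and $B^+=\LB$. Integration gives the last two formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:P}]
For $a\ge-d$, Theorem~\ref{th:point} gives the bound. Let $-d-\eps/\beta_1<a<-d$, so that $|m|=-m$ and $\ell_a+\eps=k+|m|$. A route consisting of one link gives $\Pr(S\le a)\ge F(r)-F(r-|m|)$ for every $r\le k+|m|$. By (\ref{eq:O2}), the largest of these bounds is the stated one. By right-continuity, every law in $\mathcal I_P$ obeys it.

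For the converse, use Rule 1. Let $A_a$ be $\{k+X_{-m}\ge0,\ X_{-m}>X_0\}$ for $a<-d$, be $\{k+X_{-m}\ge0\}$ for $-d\le a<0$, and be the whole space for $a\ge0$. These events increase with $a$, and every subevent of the complement of $A_a$ satisfies $\mathrm P_a$. Also $\Pr(A_a)=\LB(a)$, because for $m<0$,
\[
\Pr(k+X_{-m}\ge0,\ X_{-m}=X_0)=\Pr(\xi\le k,\ V<F'(\xi+|m|))=O_{|m|}(k+|m|).
\]
Let $\mu$ have distribution function at least $\LB$, and fix a grid. The first index $i$ at which a household belongs to $A_{a_i}$ stochastically dominates the cell index under $\mu$. With an extra randomization, we can therefore give each household an index no larger than this one, so that index $i$ has probability $\mu(I_i)$. Group $i$ lies outside $A_{a_{i-1}}$, so Theorem~\ref{th:set} gives $\mu\in\mathcal I_P$.

The bound on the mean gain is $\int_{-\infty}^0\LB(a)\,da$. To see that it is sharp, take compatible laws converging to $\LB$ and replace $S$ by $S^C$ for every type, as Lemma~\ref{le:one} permits. The new distribution functions lie between $\LB$ and the old ones, so they also converge to $\LB$. By (\ref{eq:C}) they are at most $F(\ell_a+\eps)$ for $a<0$, so their means converge.
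\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:band}]
Theorem~\ref{th:N} shows that $\LB$ is a distribution function, continuous on $(0,\infty)$. Take $a_1=1.1$ and $a_2=2.5$. Then $n$ equals $1$ and $2.4$, and $r_n=n/2$ equals $0.5$ and $1.2$. In both cases $r_n\ge\ell_a$, so $\bar O_n(\ell_a-\eps)=2\Phi(-n/2)-\Phi(-2)$. Its values, about $0.594$ and $0.207$, are below those of $1-\Phi(\ell_a)$, about $0.816$ and $0.309$. Hence a sub-demand that satisfies $\mathrm H_{a_i}$ and has mass $1-\LB(a_i)$ makes (\ref{eq:chain}) an equality throughout, at the point $t_i$ that corresponds to $r_n$. Since $\ell_{a_2}=0.5$, we have $t_1=b_{a_2}$.

Suppose the law of $\LB$ is in $\mathcal I_N$, and let $f_1,f_2,f_3$ be given by Theorem~\ref{th:set} for this grid. By monotonicity, $\mathrm H_{a_2}$ implies $\mathrm H_{a_1}$. So $f_2$, $f_3$ and $f_2+f_3$ satisfy $\mathrm H_{a_1}$. The middle inequality of (\ref{eq:chain}) is an equality for $f_2+f_3$ at $(a_1,t_1)$, and therefore also for $f_3$. This gives
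\[
f_3(y+a_2,b_{a_2},\pi_1)\le f_3(y+a_1,t_1,\pi_1)=f_3(y,b_{a_2},\pi_0)=0 .
\]
It follows that $f_3(y+a_2,t_2,\pi_1)\le Q(y+a_2,t_2,\pi_1)-Q(y+a_2,b_{a_2},\pi_1)$. Because $\pi_1>\pi_0$, the last inequality of (\ref{eq:chain}) is then strict for $f_3$ at $(a_2,t_2)$, a contradiction.
\end{proof}

\subsection{Proofs of the Extensions}

\begin{proof}[Proof of Theorem~\ref{th:own}]
The bounds follow from Lemma~\ref{le:one}. For the converse, let $\tau$ be uniform on $(0,1)$, and put $R_\pi=\max\{p:q(p,y,\pi)\ge\tau\}$. Write $R_i=R_{\pi_i}$. The hypotheses give $R_1>R_0$. For $K>0$, give type $\tau$ the reservation function
\[
W(x,\pi)=y+e+K(\pi-\pi_0)^+e^+,\qquad e=x-y+R_\pi .
\]
At income $y$ this type buys if and only if $p\le R_\pi$, so demand is matched. By (\ref{eq:explicit}), as $K\to\infty$,
\[
S^C\to\min\{0,\,p_1-R_1\},\qquad S^H\to p_1-\min\{p_0,R_0\}.
\]
Both limits are nondecreasing in $\tau$. Their distribution functions are the upper and the lower bound, respectively. If $B$ lies between the bounds, its quantile $B^{-1}(\tau)$ therefore lies between the limits almost surely. By Lemma~\ref{le:one}, we can give type $\tau$ the CV in $[S^C,S^H]$ nearest to $B^{-1}(\tau)$. The resulting laws converge to $B$.
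\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:multi}]
Let $V_0$ be initial utility. If $S\le a<0$, the outside option cannot restore $V_0$. Hence some product has $U_j(y+a-p_j^1,\pi_1)\ge V_0\ge U_0(y,\pi_1)$, which gives the upper bound. If the choice at prices $p^0\wedge(p^1-a)$ and take-up $\pi_0$ is a product $j$ with $p^1_j-a\le p^0_j$, then $U_j(y+a-p^1_j,\pi_1)\ge U_j(y+a-p^1_j,\pi_0)\ge V_0$. This gives the lower bound.

To approach the upper bound, start from any compatible population and put $e_j=U_j(x,\pi)-U_0(y,\pi)$. Replace $U_0$ by $x-y$, and $U_j$ by $e_j+K(\pi-\pi_0)^+e_j^+$. Choices at income $y$ are unchanged, the sign restrictions hold, and $S\le0$. Initial utility does not depend on $K$. So a household that strictly prefers some product at $(p^1-a,y,\pi_1)$ has $S\le a$ for large $K$.

To approach the lower bound, start from the population in the statement, and replace $U_0(x,\pi)$ by $U_0(y,\pi)+(x-y)/K$. For each household and each $a$, the outside option fails to restore $V_0$ once $K$ is large. Then $S\le a$ if and only if $\max_{j\ge1}U_j(y+a-p^1_j)\ge V_0$. In that event a maximizer $j$ has $p^1_j-a\le p^0_j$, and it is optimal at prices $p^0\wedge(p^1-a)$ and take-up $\pi_0$. Since ties are null, $\Pr(S\le a)$ tends to the lower bound.
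\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:kappa}]
The slope restriction makes each household's purchases $\preceq_\kappa$-monotone, and $\preceq_\kappa$ contains $\preceq$. So necessity follows as in Theorem~\ref{th:set}.

For sufficiency, give type $(i,\tau)$, $0<\tau<\|f_i\|$, the function $W(x,\pi)=\max\{x_0:f_i(x_0,x,\pi)\ge\tau\}$. Because $f_i$ is $\preceq_\kappa$-monotone, $W$ obeys the slope bounds and is nondecreasing in $\pi$. The type buys if and only if $\tau\le f_i(z)$. Step 3 of Lemma~\ref{le:real}, with weak inequalities, gives $S^C\le a_i$ and $S^H\ge a_{i-1}$ under (N), and $S^C\ge a_{i-1}$ under (P). So the type can be given a CV in $[a_{i-1},a_i]$. Refining the grid yields $\mu$ as a weak limit.

For the mean, write $R_i=y-G(y,\pi_i)$. From (\ref{eq:explicit}),
\[
-S^C=\big(\min\{R_1,p_0\}-p_1\big)^++\big(\bar b-G(M_0,\pi_1)\big)^+ .
\]
The last term is at most $\big[\max\{y,W(\bar b,\pi_1)\}-M_0\big]/\underline\kappa$. Also from (\ref{eq:explicit}), $S^H=p_1-\min\{p_0,R_0\}$ if $R_0\ge p_1$. If $R_0<p_1$, then
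\[
S^H\le\min\{p_1-R_0,\ \overline\kappa(R_1-R_0)\}\le\max\{1,\overline\kappa\}\big(\min\{R_1,p_1\}-R_0\big).
\]
Taking expectations and using $S^C\le S\le S^H$ gives the two bounds. If $\underline\kappa=\overline\kappa=1$, the estimates of $S^C$ and $S^H$ are equalities, and Lemma~\ref{le:one} shows that both bounds are attained.
\end{proof}

\end{document}
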